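# Jones' conjecture in lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the generalized Jones conjecture for closed braids in every lens space. We deduce it from a stronger result: any two isotopic links that are Legendrian for the positive and the negative universally tight contact structure, respectively, come from a single grid diagram. This proves a conjecture of Tovstopyat-Nelip. It also shows that Baker and Grigsby's lower bound for the grid number is always sharp.

## 1. Introduction

Write $n(\beta)$ for the number of strands of a closed braid and $\ell(\beta)$ for its algebraic length. The generalized Jones conjecture [J, K] asserts that
$$|\ell(\beta)-\ell(\beta_0)|\le n(\beta)-n(\beta_0) \tag{1}$$
whenever $\beta$ and $\beta_0$ represent the same oriented link and $n(\beta_0)$ is minimal.

### Previous results

In $S^3$, inequality (1) was proved by Dynnikov–Prasolov [DP1] and by LaFountain–Menasco [LM]. Dynnikov and Prasolov proved more: any Legendrian representatives of a link and of its mirror image come from one grid diagram.

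Ito [I] proved a version of (1) for planar open books. He requires a binding component whose fractional Dehn twist coefficient has absolute value greater than one, and he allows only isotopies that avoid all other binding components. He also showed that the unrestricted inequality fails for almost all ordinary open books.

In lens spaces, Baker and Grigsby [BG] bounded the grid number from below by maximal Thurston–Bennequin numbers. They raised the question of sharpness as an approach to the Berge conjecture. Cornwell [C] proved a Morton–Franks–Williams inequality and showed that diagrams of grid number one maximize the Thurston–Bennequin number. Tovstopyat-Nelip [T, §1.1] conjectured that the Dynnikov–Prasolov theorem holds in all lens spaces.

### New results

Fix coprime integers $p\ge1$ and $q$, and put $\zeta=e^{2\pi i/p}$. Let $G\cong\mathbb Z/p$ act on $S^3\subset\mathbb C^2$ by $(z,w)\mapsto(\zeta z,\zeta^qw)$, and let $M=L(p,q)=S^3/G$. Put $\theta=\arg z$ and $\varphi=\arg w$. The axis $A=\{z=0\}$ and the pages $\{\theta=\text{const}\}$ descend to a rational open book of $M$ with disc pages.

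A *closed braid* $\beta$ in $M$ is an oriented link whose preimage is a closed braid about $A$. We define $n(\beta)$ and $\ell(\beta)$ to be those of the preimage. In the coordinates $(p\theta,we^{-iq\theta})$ on the complement of the binding, $\beta$ is the closure of some $x\in B_n$. If $x$ has exponent sum $e(x)$, then $\ell(\beta)=p\,e(x)+qn(n-1)$.

**Theorem A.** *Let $\mathcal L$ be an oriented link type in $L(p,q)$, and let $\beta_0\in\mathcal L$ be a closed braid with the fewest strands. Then (1) holds for every closed braid $\beta\in\mathcal L$. More precisely, the pairs $(\ell(\beta),n(\beta))$ that occur are exactly*
$$\bigl(\ell(\beta_0)+p(i-j),\ n(\beta_0)+p(i+j)\bigr),\qquad i,j\in\mathbb Z_{\ge0}.$$

There is no restriction on the links or the isotopies. The case $p=1$ is the main theorem of [LM].

Applying that theorem to preimages does not give Theorem A. For example, let $1<m<p$ and $qm\equiv1\pmod p$. The $G$-invariant curve $t\mapsto(e^{imt},e^{it})/\sqrt2$ has $n=m$ and $\ell=m-1$. It defines a minimal braid in $M$, because $n \bmod p$ is a homological invariant. Theorem A gives $\ell+n\ge2m-1$ throughout its link type. The curve is unknotted in $S^3$, so the classical theorem gives only $\ell+n\ge1$.

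The contact structures
$$\xi_\pm=\ker\bigl(|z|^2d\theta\pm|w|^2d\varphi\bigr)$$
descend to $M$. A grid diagram $R$ determines a Legendrian link type $L_\pm(R)$ for each of them (§2).

**Theorem B.** *Let $\Lambda_+$ and $\Lambda_-$ be oriented Legendrian link types in $(M,\xi_+)$ and $(M,\xi_-)$ with the same underlying link type. Then some grid diagram $R$ has $L_+(R)=\Lambda_+$ and $L_-(R)=\Lambda_-$.*

This is Tovstopyat-Nelip's conjecture. Let $\overline{tb}_\pm(\mathcal L)$ be the maximal rational Thurston–Bennequin number for $\xi_\pm$, computed in the orientation that $\xi_\pm$ induces. Let $\operatorname{gn}(\mathcal L)$ be the grid number.

**Corollary C.** *Every oriented link type in a lens space satisfies*
$$\operatorname{gn}(\mathcal L)=-\overline{tb}_+(\mathcal L)-\overline{tb}_-(\mathcal L),$$
*and every minimal grid diagram attains both maxima.*

The inequality $\ge$ is [BG, Corollary 6.10]. Thus the Berge conjecture is equivalent to the assertion that $\overline{tb}_++\overline{tb}_-=-1$ for all knots in $L(p,q)$, $p>1$, that admit an $S^3$ surgery. We do not prove that assertion.

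### Method and credit

The strategy of simplifying an annulus between two representatives comes from [LM]. Encoding surfaces by rectangles, and removing "wrinkles", are ideas of Dynnikov and Prasolov ([DP2] and its sequels). The Euler characteristic method goes back to Bennequin, Birman–Menasco and Dynnikov. Lemma 1 has an analogue in [DP1].

The new difficulty is that a simplifying move need not be local, so it may interfere with its own $G$-translates. Lemmas 2 and 4 resolve this by using the fact that translates of a rectangle are congruent. We do not use the $S^3$ case of either theorem.

## 2. Grid diagrams

Let $\mathbb T$ be the torus with horizontal coordinate $\theta$ and vertical coordinate $\varphi$. The group $G$ acts on $\mathbb T$ by translations, and it acts freely on each coordinate circle. The *columns* and *rows* of a finite subset of $\mathbb T$ are the vertical and horizontal circles that meet it. We name them by their coordinates.

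A *grid diagram* is a finite $G$-invariant set $R\subset\mathbb T$ with exactly two points in each of its rows and columns. Its *size* $|R|$ is its number of columns divided by $p$. The grid number of a link is the least size of a diagram representing it.

A point $(\theta,\varphi)$ determines the radial arc $(e^{i\theta}\sin t,e^{i\varphi}\cos t)$, $0\le t\le\pi/2$. The arcs given by $R$ project to a link $\widehat R\subset M$. Rows correspond to points of the axis, and columns to arcs in pages. The link $\widehat R$ is piecewise Legendrian for both $\xi_+$ and $\xi_-$, and rounding its corners defines $L_\pm(R)$.

All diagrams are oriented. They are considered up to equivariant orientation-preserving reparametrizations of the two coordinate circles.

Along $\widehat R$, the plane field $\xi_+$ defines a ribbon. It consists of a meridian disc of the axis at each row and a band with one left-handed half twist along each column. For $\xi_-$ the half twists are right-handed. The rational invariant $tb$ is $1/p$ times that of the preimage, so
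$$tb(L_+(R))+tb(L_-(R))=-|R|. \tag{2}$$

We use the following moves, and the same moves with the coordinates interchanged. Each is performed on all $G$-translates at once.

* A *commutation* moves a column past another column, provided their two pairs of points lie in four distinct rows and are unlinked on the $\varphi$-circle.
* A *stabilization* replaces the points $(\theta,a),(\theta,b)$ of a column by
$$(\theta,a),\ (\theta,y),\ (\theta+\delta,y),\ (\theta+\delta,b),$$
where $y$ is a new row and $\delta>0$ is small. Its *type* is $+$ if $b,y,a$ are in positive cyclic order, and $-$ otherwise. The inverse move is a *destabilization*.

Commuting the row $y$ towards $a$ shows that these stabilizations are the usual ones up to commutations.

We quote the following facts from [BG, §§4–5] and [T, §2.2]. The statements for $\xi_-$ follow from those for $\xi_+$ by applying $(z,w)\mapsto(z,\bar w)$.

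**(G1)** Every Legendrian link type in $(M,\xi_\pm)$ equals $L_\pm(R)$ for some $R$.

**(G2)** Two diagrams represent isotopic links if and only if they are related by the moves above. They have the same $L_\pm$ if and only if they are related by commutations and (de)stabilizations of type $\pm$.

**(G3)** A stabilization of type $\mp$ changes $L_\pm$ by one Legendrian stabilization. Either sign of Legendrian stabilization, on any component, can be obtained in this way.

**(G4)** A closed braid $\beta$, shrunk towards $\{w=0\}$, defines transverse link types $T_\pm(\beta)$ for $\xi_\pm$. A diagram $R$ defines a closed braid $\beta(R)$: push $\widehat R$ off the axis at each row so that $\theta$ increases there, and tilt the remaining arcs. Then $T_\pm(\beta(R))$ is the positive transverse push-off of $L_\pm(R)$.

Call a pair $(\Lambda_+,\Lambda_-)$ *realizable* if it equals $(L_+(R),L_-(R))$ for some $R$. By (G2) and (G3):

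**(S)** Stabilizing either member of a realizable pair gives a realizable pair.

We write $Q\sqcup Q'$ for a union of diagrams with no common rows or columns.

**Lemma 1.** *Let $Q\sqcup Q'$ and $R$ be diagrams with $L_+(Q)=L_+(R)$. Then there is a diagram $R\sqcup R'$ with $L_+(R\sqcup R')=L_+(Q\sqcup Q')$, where $R$ corresponds to $Q$ and $R'$ to $Q'$.*

*Proof.* By (G2), we may assume that $R$ is obtained from $Q$ by one commutation or one (de)stabilization of type $+$. A stabilization extends to $Q\sqcup Q'$ directly.

Otherwise, by symmetry, the move involves columns $c,c'$ that are adjacent in $Q$, with $c$ on the left. They lie in different $G$-orbits, so the strip between them is disjoint from its translates. It suffices to clear the columns of $Q'$ out of this strip.

Cut the $\varphi$-circle into an interval so that both points of $c$ lie below both points of $c'$. For a commutation this is possible because the pairs are unlinked. For a destabilization, cut at the common row $y$, regarding it as the bottom end for $c$ and the top end for $c'$. Type $+$ means precisely that then $a<b$.

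Choose a short interval $Z$, free of rows, that lies above the points of $c$ and below those of $c'$. Consider the columns in the strip that have one point on each side of $Z$. Stabilize each of them with new row in $Z$, putting its upper point in the left-hand new column. These stabilizations have type $+$. Choose the new rows to increase from left to right.

Call a column in the strip *upper* if it has a point above $Z$, and *lower* otherwise. The points of an upper column lie above those of $c$ and above those of every lower column to its left. So the upper columns can be commuted to the left of $c$, leftmost first. The points of each lower column lie below those of $c'$, so the lower columns can then be commuted to the right of $c'$.

Now $c$ and $c'$ are adjacent in the whole diagram, and the move can be performed. Every step preserves $L_+$ of the union. ∎

## 3. Tiled annuli

A *rectangle* is a product $I\times J\subset\mathbb T$ of closed arcs, each with distinct endpoints. A *tiling* consists of a finite $G$-invariant set $S\subset\mathbb T$ and a $G$-invariant set of rectangles, called *tiles*, satisfying three conditions.

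* **(T1)** Each tile meets $S$ exactly in its four corners.
* **(T2)** Two tiles with a common corner occupy opposite quadrants there.
* **(T3)** The rows and columns of $S$ carry $G$-invariant signs, and opposite sides of each tile have opposite signs.

A tiling defines a square complex $\widetilde K$. Its vertices are the rows and columns. Each point of $S$ is an edge joining its row to its column, and each tile is a square. The group $G$ acts freely on $\widetilde K$, and we put $K=\widetilde K/G$. By (T3), every square is embedded in $K$.

An edge of a square has *type* $+$ if it is the lower left or upper right corner of the tile, and *type* $-$ otherwise. By (T2), the type does not depend on the square. Types alternate around each square. Hence a vertex surrounded by squares has even degree.

Two diagrams $R_+,R_-\subset S$ *cobound tiled annuli* if every component of $K$ has the following properties:

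* it contains exactly one cycle of $R_+/G$ and exactly one cycle of $R_-/G$;
* attaching discs $f_+,f_-$ along these cycles gives a sphere, which can be oriented so that the cycles are $\partial f_+$ and $-\partial f_-$.

Each of the two cycles is embedded, but they may meet each other or even coincide.

A move on the pair $(R_+,R_-)$ is *admissible* if it is a commutation or destabilization of either diagram, or a stabilization of $R_\varepsilon$ of type $\varepsilon$. By (G2), (G3) and (S), if $(L_+(R_+),L_-(R_-))$ is realizable after an admissible move, then it was realizable before.

**Lemma 2.** *A tile $r$ is disjoint from $gr$ for every $g\ne1$ in $G$.*

*Proof.* If two closed arcs of equal length meet, each contains an endpoint of the other. So if $r$ meets $gr$, then $r$ contains $gx$ for some corner $x$ of $r$. By (T1), $gx$ is a corner of $r$. By (T3), the four corners are distinguished by the signs of their rows and columns. Thus $gx=x$, and $g=1$. ∎

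For the rest of this section, assume that $R_+$ and $R_-$ cobound tiled annuli. A *reduction* is a sequence of admissible moves after which they cobound tiled annuli with fewer tiles.

**Lemma 3.** *Suppose that a square $t$ meets $f_\varepsilon$ exactly in an arc of $j$ edges. If $j\in\{2,3\}$, or if $j=1$ and the edge has type $\varepsilon$, then there is a reduction.*

*Proof.* Replace $f_\varepsilon$ by the disc $f_\varepsilon\cup t$, deleting the square and the interior of the arc from $K$. The tiling axioms persist, and $R_{-\varepsilon}$ is unchanged. Let $r=I\times J$ be a tile over $t$. In $R_\varepsilon$, we have equivariantly replaced $j$ corners of $r$ by the other $4-j$.

If $j=2$, one side of $r$, say a vertical one, slides along $I$ to the opposite side. Its translates move with it and never collide with it. By (T1), every column that it passes has both points outside $J$. So the slide is a sequence of commutations.

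If $j=1$, first stabilize the column containing the given corner, using the other horizontal side of $r$ as the new row. Then slide the new column along $I$ as before. The other point of the old column lies outside $J$. Hence the stabilization has type $+$ exactly when the given corner is lower left or upper right.

The case $j=3$ is the inverse of the change just described. It consists of commutations and a destabilization. ∎

Suppose that a vertex $v$ of degree two lies on two squares. Write their vertices as $v,h,u_1,h'$ and $v,h,u_2,h'$. Their union $W$ is a *wrinkle*. Its *tips* are $u_1,u_2$, and its *sides* are the boundary paths $u_1hu_2$ and $u_1h'u_2$. We say that $f_\varepsilon$ *blocks* $W$ if $\partial f_\varepsilon$ contains both tips but neither side.

**Lemma 4.** *Let $W$ be a wrinkle.*

*(a) Its tips are distinct in $K$. In any simply connected subcomplex of $K$ containing $W$, its sides are the only two-edge paths between the tips.*

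*(b) If neither $f_+$ nor $f_-$ blocks $W$, then there is a reduction.*

*Proof.* Lift the two squares to tiles at a common lift of $v$, keeping the notation. By symmetry, assume that $v$ is a row. By (T2), the tiles are
$$r_1=I_1\times J_1,\qquad r_2=I_2\times J_2,$$
where $I_1,I_2$ are the two arcs with endpoints $h,h'$. Number them so that $I_1$ has length at least $\pi$. After reflecting $\varphi$ if necessary, $J_1=[u_1,v]$ and $J_2=[v,u_2]$. Reflection is harmless because types play no role in this proof.

The rows $u_1,u_2$ are distinct, since otherwise the two squares would fill the sphere. By (T1), it follows that $J_1\cap J_2=\{v\}$. Condition (T1) also gives, for $\{i,k\}=\{1,2\}$:

> $(*)$ Points of $S$ in rows interior to $J_i$ lie over $\operatorname{int}I_k$. Points in the row $u_i$ lie over $I_k$.

*Step 1: the arcs $gJ_1$ and the points $gu_2$, for $g\in G$, are pairwise disjoint.*

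The arc $I_1$ meets all its translates. So Lemma 2 shows that the arcs $gJ_1$ are pairwise disjoint. The points $gu_2$ are distinct by freeness, and $u_2\notin J_1$.

Suppose that $gu_2\in J_1$ with $g\ne1$. By (T3) and freeness, neither $gh$ nor $gh'$ equals $h$ or $h'$. The points $(gh,gu_2)$ and $(gh',gu_2)$ belong to $S$, so (T1) for $r_1$ gives $gh,gh'\notin I_1$. The arc $gI_2$ has the same length as $I_2$ and so cannot lie in its interior. Therefore $I_1\subset\operatorname{int}gI_2$.

The arc $gJ_2$ joins $gv\notin J_1$ to $gu_2\in J_1$, so it contains an endpoint $y$ of $J_1$. Then $(h,y)\in S$ lies in $gr_2$ and is not one of its corners. This contradicts (T1) and completes Step 1.

In particular, the tips are distinct in $K$. By $(*)$, the only columns joined in $\widetilde K$ to both $u_1$ and $u_2$ are $h$ and $h'$. Simply connected subcomplexes lift to $\widetilde K$, so (a) follows.

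*Step 2: one collapse, ignoring $G$.*

Delete $r_1$, $r_2$ and the row $v$. Remove the block of rows in $[u_1,v)$ and reinsert it, in the same order, with $u_1$ placed on $u_2$ and the other rows immediately above. By $(*)$, the only points identified are $(h,u_1)\sim(h,u_2)$ and $(h',u_1)\sim(h',u_2)$. Each remaining tile $I\times J$ keeps the arc $I$, while its bottom and top follow their rows. We check (T1) in three cases.

* Suppose $h$ or $h'$ is interior to $I$. Then $J$ avoids $u_1,v,u_2$. It lies in one of the three complementary open arcs, and the rows in each of these stay together and in order.
* Suppose $I\subset I_1$. By $(*)$, over $I_1$ the operation only deletes the points in rows $u_1$ and $v$. If the tile had a corner there, then $I=I_1$, and it would violate (T2) together with $r_1$.
* Suppose $I\subset I_2$. Over $I_2$ the operation deletes the old points in rows $v$ and $u_2$ and preserves the cyclic order of the other occupied rows. As before, the tile has no deleted corner.

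So (T1) persists. At an identified point, a remaining tile from row $u_1$ lies below it on the $I_2$ side, and one from row $u_2$ lies above it on the $I_1$ side. This gives (T2). The rows $u_1,u_2$ have the same sign, so the sign condition in (T3) persists.

*Step 3: the equivariant collapse.*

Apply Step 2 successively to all translates of the wrinkle. By Step 1, no collapse alters the block of another or moves its target row. The final arrangement of rows can be reached equivariantly as follows. Reparametrize to make all the $gJ_1$ very short, and delete the rows $gv$. Then move all the blocks upwards at equal speed until each $gu_1$ reaches $gu_2$. So the result is a $G$-invariant tiling.

The moving blocks never pass one another. Whenever a moving row passes a stationary row, $(*)$ shows that their points lie over disjoint arcs. Thus, until the last moment, $R_+$ and $R_-$ change only by commutations.

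In the sphere, we have collapsed the disc $W$ onto an arc, identifying its tips. The result is again a sphere. Every face that does not contain both tips stays embedded. By (T3), this includes every remaining square.

If $f_\varepsilon$ contains both tips, then by hypothesis it contains a side of $W$. It cannot contain both sides, since $W\cup f_\varepsilon$ would then be the whole sphere. The side it contains collapses to a dangling edge, which we delete. The boundary of $f_\varepsilon$ is then embedded again. For $R_\varepsilon$, this last step merges two adjacent rows joined by a column, which is a destabilization. This proves (b). ∎

## 4. Removing all the tiles

**Proposition 5.** *If $R_+$ and $R_-$ cobound tiled annuli, then $(L_+(R_+),L_-(R_-))$ is realizable.*

*Proof.* Take a counterexample with the fewest tiles. It admits no reduction. It has at least one tile, since otherwise $R_+=R_-$. We work in one of the spheres that contains a square. Let $E_\varepsilon$ be the closed disc complementary to $f_\varepsilon$.

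A properly embedded path $P\subset E_\varepsilon$ of one or two edges cuts $E_\varepsilon$ into two discs. Call the one that does not contain $f_{-\varepsilon}$ a *pocket*. It is a union of squares. A pocket is *trivial* if it is a wrinkle having $P$ as a side. We make two observations.

**(O1)** Suppose that a vertex $v$ of degree two lies on $f_\varepsilon$ and on a square $t$ with vertices $v,h,u,h'$. Then the edges $hu$ and $h'u$ of $t$ are properly embedded in $E_\varepsilon$.

Indeed, $t\cap f_\varepsilon$ contains the path $hvh'$. It is not an arc, by Lemma 3. It is not all of $\partial t$, since $t\cup f_\varepsilon$ is not the whole sphere. So it consists of that path and the isolated vertex $u$.

**(O2)** Suppose that both tips of a wrinkle $W$ lie on $\partial f_\varepsilon$. The diagonals $u_1v$ and $vu_2$ cut $E_\varepsilon$ into two halves. Let $H$ be the half that does not contain $f_{-\varepsilon}$. Then either $H\cap\partial f_\varepsilon$ is a side of $W$, or $H$ contains a nontrivial pocket.

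To see this, let $u_1hu_2$ be the side of $W$ in $H$, and suppose that it differs from $H\cap\partial f_\varepsilon$. If $h\in\partial f_\varepsilon$, one of its two edges is properly embedded and cuts off a nontrivial pocket in $H$. Otherwise the whole side cuts off a pocket $D'\subset H$. If $D'$ were trivial, the disc $W\cup D'$ would contain three two-edge paths between the tips, contrary to Lemma 4(a).

*Step 1: there is no nontrivial pocket.*

Suppose otherwise, and choose a nontrivial pocket $D$ with the fewest squares. Write $\partial D=P\cup\rho$ with $\rho\subset\partial f_\varepsilon$. If $d_D$ denotes degree in $D$, Euler's formula gives
$$\sum_{v\in\operatorname{int}D}(4-d_D(v))+\sum_{v\in\partial D}(3-d_D(v))=4.$$
The vertices of $P$ contribute at most $3$, and interior degrees are even. So some $v\in D\setminus P$ has degree two in $D$, and hence in $K$.

Suppose that $v\in\rho$. In the notation of (O1), $u\in\rho$, and we may assume that $h,v,h',u$ occur along $\rho$ in this order. The edge $h'u$ then cuts off a smaller nontrivial pocket, a contradiction.

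Thus $v$ is interior and defines a wrinkle $W\subset D$. By Lemma 4(b), $W$ is blocked. If $f_\varepsilon$ blocks it, its tips lie on $\rho$. If $f_{-\varepsilon}$ blocks it, its tips lie in $D\cap f_{-\varepsilon}\subset P$. Since they are both rows or both columns, $P$ then has two edges and the tips are its endpoints. In either case, both tips lie on $\rho$.

By (O2) and the minimality of $D$, the part of $\rho$ between the tips is a side of $W$. So $f_\varepsilon$ does not block $W$, and therefore $f_{-\varepsilon}$ does. By Lemma 4(a), $P$ is the other side of $W$. Hence $D=W$ is trivial, a contradiction.

*Step 2: no vertex of a square has degree two.*

In the situation of (O1), the edge $hu$ cuts off a nontrivial pocket, contrary to Step 1. Any other such vertex defines a wrinkle. That wrinkle is blocked by Lemma 4(b), so (O2) again gives a nontrivial pocket.

*Step 3: the remaining annulus is flat.*

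Let $d(v)$ be the degree of $v$, and let $m(v)\in\{0,1,2\}$ count the discs $f_\pm$ that contain $v$. Euler's formula for the sphere gives
$$\sum_v\bigl(4-d(v)-m(v)\bigr)=0.$$
By Step 2 and the evenness of interior degrees, no summand is positive. So every summand is zero.

If $m(v)=2$, then $d(v)=2$, so the neighbours of $v$ also have $m=2$. By connectedness this component of $K$ would be a single cycle, contrary to our choice. Therefore the two boundary cycles are disjoint.

The component is now an annulus with four squares at each interior vertex and two at each boundary vertex. Giving the squares unit Euclidean metrics makes it flat with geodesic boundary. Hence it is the product of a cycle and a path.

Types alternate around every square, so all edges parallel to the boundary have the same type $\varepsilon$. A square adjacent to $f_\varepsilon$ meets it in exactly one edge, and that edge has type $\varepsilon$. Lemma 3 gives a reduction, which is the final contradiction. ∎

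## 5. Constructing tiled annuli

For $p=1$, the next proposition is a special case of the representability theorem of [DP2].

**Proposition 6.** *Let $R=R_+\sqcup R_-$ be a grid diagram. Suppose that the components of $\widehat R_+$ and $-\widehat R_-$ pairwise cobound disjoint embedded oriented annuli in $M$. Suppose also that on each component the annulus framing exceeds the $\xi_+$ framing by $0$ or $1$. Then $R_+$ and $R_-$ cobound tiled annuli.*

*Proof.* Thicken the annuli on one side, and let $\Sigma$ be the union of the resulting oriented boundary tori. Thus $\Sigma$ contains the annuli.

*Position near the link.* Start with the $\xi_+$ ribbon of §2. On each component where the framings differ, replace one left-handed half twist by a right-handed one. The ribbon now has the framing of $\Sigma$. After an isotopy fixing $\widehat R$, we may assume that it is a neighbourhood of $\widehat R$ in $\Sigma$.

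Each half twist gives one saddle tangency with a page, at the centre of that page. The corresponding arc of $\widehat R$ consists of two opposite separatrices. This saddle is smooth after a local reparametrization of the angle $\varphi$, which straightens the corner of $\widehat R$.

*Position elsewhere.* Keeping a thin ribbon fixed, put $\Sigma$ in general position. It is then a meridian disc near each intersection with the binding, and its tangencies with pages are saddles or centres. A *leaf* is a component of its intersection with a page.

We remove centres and closed leaves by the finger moves of Ito and Kawamuro [IK, proofs of Theorem 2.5 and Proposition 2.6]. A finger move pushes the surface across the binding along an arc in a page. It is supported near that arc, and has the following local effects.

* A sheet crossing the arc acquires two binding intersections and two saddles. Its leaves within the angular width of the finger are cut, and now end on the binding. No centre or closed leaf is created.
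* A centre at the initial point of the arc is replaced by two binding intersections and one saddle.

To perform these moves in $M$, use radial arcs that miss $\widehat R$. First remove the centres with thin fingers. Next, in any page, Sard's theorem provides finitely many such arcs, transverse to $\Sigma$, that meet every closed curve contained in a leaf. The same radii work in nearby pages. By compactness, finitely many narrow sectors
$$\{\theta\in I_j,\ \varphi=\varphi_j,\ |z|\le r_j\},\qquad r_j<1,$$
with radii transverse to $\Sigma$, meet all these closed curves in their interiors.

Choose the $\varphi_j$ distinct modulo $2\pi/p$, and different from all points where the surface meets the axis. The sectors and their translates are then pairwise disjoint and miss the link. So the finger moves along them take place in disjoint balls of $M$, exactly as they would in $S^3$.

Afterwards no leaf contains a closed curve. A small perturbation preserves this and puts the saddles in distinct pages. In the preimage $\widetilde\Sigma\subset S^3$, every leaf is now an arc or a four-pronged star, with its ends at distinct points of $A$.

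*The tiling.* Choose a closed curve in $M$ that meets each page once transversely, passes through every saddle, and is transverse to $\Sigma$. Let $\gamma(\theta)$ denote its preimage, parametrized by $\theta$. Define
$$S=\{(\theta,\varphi):\ \gamma(\theta)\in\widetilde\Sigma,\text{ and the leaf through }\gamma(\theta)\text{ has an end at }\varphi\in A\}.$$
This set is finite and $G$-invariant, and it contains $R$.

The leaves that meet $\gamma$ form a graph. Its vertices are the points of $\widetilde\Sigma\cap(A\cup\gamma)$, and its edges correspond to the points of $S$. Each complementary region is swept out by regular leaves with fixed endpoints, as $\theta$ runs through the interior of an interval $I$. At either end of $I$, these leaves converge to a two-edge path through $\gamma$. So the region is a quadrilateral. Let $J$ be the closed arc of $A$ that its leaves separate from $\gamma(\theta)$, and assign to it the tile $I\times J$.

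Give rows and columns the signs of the corresponding intersections of $A$ and $\gamma$ with $\widetilde\Sigma$. The two ends of a regular leaf have opposite signs. At the start of $I$ the curve $\gamma$ leaves the surface towards one side of the leaf, and at the end of $I$ it returns from that same side. So these two intersections also have opposite signs. This proves (T3). It also shows that $I$ is a proper arc: its ends are distinct, and its length is at most $2\pi$ because a point of $\widetilde\Sigma\cap A$ lies on only one leaf in each page.

For $\theta$ interior to $I$, a leaf through $\gamma(\theta)$ is disjoint from the leaf of our quadrilateral. So it has no end in $J$. At a column $\theta$, the two or four edges from $\gamma(\theta)$ divide the page into sectors. The tiles incident to that column correspond to these sectors, with $J$ the boundary arc of the sector, and they lie alternately before and after $\theta$. These two observations give (T1) and (T2).

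Finally, $\widehat R$ lies in the image of the graph, so the original annuli are subcomplexes. Keeping only the cells that lie over them gives the required tiling. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** We first show that realizability survives destabilization of the first member of a pair. Suppose that $L_+(R)$ is a single Legendrian stabilization of $\Lambda$.

Take $\Lambda$ together with a small Reeb push-off, and perform that stabilization on the push-off. The two sublinks cobound disjoint annuli. The annulus framing equals the contact framing on every component except the stabilized one, where it is larger by one.

By (G1), this Legendrian link has a diagram $Q\sqcup Q'$ with $L_+(Q)=L_+(R)$ and $L_+(Q')=\Lambda$. By Lemma 1, it also has a diagram $R\sqcup R'$ with $L_+(R')=\Lambda$. Proposition 6 applies with $R_+=R'$ and $R_-=R$. By Proposition 5, the pair $(\Lambda,L_-(R))$ is realizable.

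Now let $\Lambda_\pm$ be as in the theorem. By (G1), choose $R$ with $L_-(R)=\Lambda_-$. By (G1)–(G3), a sequence of Legendrian stabilizations and destabilizations takes $L_+(R)$ to $\Lambda_+$. By (S) and the preceding argument, each step preserves realizability with second member $\Lambda_-$. ∎

**Proof of Corollary C.** The maxima exist by Bennequin's inequality [B] applied to preimages. By (2), every diagram of $\mathcal L$ has size at least $-\overline{tb}_+-\overline{tb}_-$, with equality exactly when it attains both maxima. Theorem B provides a diagram that attains both. ∎

**Proof of Theorem A.** Let $\alpha,\beta\in\mathcal L$ be closed braids. Every transverse link is the positive push-off of a Legendrian link in a small neighbourhood of it [EFM]. Choose $\Lambda_+$ with push-off $T_+(\alpha)$ and $\Lambda_-$ with push-off $T_-(\beta)$. By Theorem B and (G4), there is a closed braid $\eta\in\mathcal L$ with
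$$T_+(\eta)=T_+(\alpha),\qquad T_-(\eta)=T_-(\beta).$$

By Bennequin's formula [B], the preimage of $T_\pm$ of a braid has self-linking number $\pm\ell-n$. Hence
$$\ell(\eta)-n(\eta)=\ell(\alpha)-n(\alpha),\qquad \ell(\eta)+n(\eta)=\ell(\beta)+n(\beta).$$
Subtracting, and using $n(\eta)\ge n(\beta_0)$, gives
$$\ell(\alpha)-\ell(\beta)\le n(\alpha)+n(\beta)-2n(\beta_0).$$
Taking each of the two braids in turn to be $\beta_0$ proves (1).

By (G1)–(G3), any two Legendrian representatives of $\mathcal L$ for the same contact structure are related by stabilizations and destabilizations. Each of these lifts to $p$ moves of the same sign, and so changes the self-linking number of the lifted push-off by $0$ or $\pm2p$. Therefore $\ell+n$ and $\ell-n$ are constant modulo $2p$ on $\mathcal L$. Together with (1), this gives integers $i,j\ge0$ with
$$\ell(\beta)+n(\beta)=\ell(\beta_0)+n(\beta_0)+2pi,\qquad \ell(\beta)-n(\beta)=\ell(\beta_0)-n(\beta_0)-2pj.$$
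So $(\ell(\beta),n(\beta))$ has the stated form.

Conversely, a Markov stabilization in $M$ lifts to $p$ Markov stabilizations of the same sign. Thus $i$ positive and $j$ negative stabilizations of $\beta_0$ realize the pair indexed by $(i,j)$. ∎

## References

[B] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

[BG] K. L. Baker and J. E. Grigsby, *Grid diagrams and Legendrian lens space links*, J. Symplectic Geom. 7 (2009), 415–448; arXiv:0804.3048.

[C] C. R. Cornwell, *Bennequin type inequalities in lens spaces*, Int. Math. Res. Not. (2012), 1890–1916; arXiv:1002.1546.

[DP1] I. Dynnikov and M. Prasolov, *Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions*, Trans. Moscow Math. Soc. (2013), 97–144.

[DP2] I. Dynnikov and M. Prasolov, *Rectangular diagrams of surfaces: representability*, Sb. Math. 208 (2017).

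[EFM] J. Epstein, D. Fuchs and M. Meyer, *Chekanov–Eliashberg invariants and transverse approximations of Legendrian knots*, Pacific J. Math. 201 (2001).

[I] T. Ito, *On a relation between the self-linking number and the braid index of closed braids in open books*, arXiv:1501.07314.

[IK] T. Ito and K. Kawamuro, *Open book foliation*, Geom. Topol. 18 (2014); arXiv:1112.5874.

[J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.

[K] K. Kawamuro, *The algebraic crossing number and the braid index of knots and links*, Algebr. Geom. Topol. 6 (2006).

[LM] D. J. LaFountain and W. W. Menasco, *Embedded annuli and Jones' conjecture*, Algebr. Geom. Topol. 14 (2014); arXiv:1302.1247.

[T] L. Tovstopyat-Nelip, *GRID invariants in universally tight lens spaces*, arXiv:1809.07272.
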